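# A short proof of the Itô formula for Hilbert-valued volatility modulated Volterra processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Itô formula of Benth and Süß for integrals with respect to Hilbert-valued Volterra processes with anticipating volatility. We apply the fundamental theorem of calculus along a polygonal interpolation of the process and integrate by parts on Wiener space. No other Itô formula, second-order Taylor expansion or quadratic variation is used. We also spell out three points left implicit in the original statement and show by examples that they cannot be omitted.

*Keywords:* Itô formula; Malliavin calculus; Skorohod integral; Volterra processes.

## 1. Introduction

Fix $T>0$, separable Hilbert spaces $\mathcal H_1,\dots,\mathcal H_4$ and a cylindrical Wiener process $B$ on $\mathcal H_1$. This article concerns the processes
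$$
X(t)=\int_0^t g(t,s)\sigma(s)\,\delta B(s),\qquad Z(t)=\int_0^t Y(s)\,\mathrm dX(s). \tag{1.1}
$$
The kernel $g(t,s)\in L(\mathcal H_2,\mathcal H_2)$ is deterministic, while $\sigma(s)\in L(\mathcal H_1,\mathcal H_2)$ and $Y(s)\in L(\mathcal H_2,\mathcal H_3)$ are random and may anticipate $B$. The integral defining $Z$ was introduced by Benth and Süß [3], following the scalar theories in [1, 2]. For $F:\mathcal H_3\to\mathcal H_4$, their Theorem 5.2 gives
$$
F(Z(t))=F(0)+\int_0^t F'(Z(s))Y(s)\,\mathrm dX(s)-\frac12\int_0^t\operatorname{tr}F''(Z(s))\big(C(s),C(s)\big)\,\mathrm ds, \tag{1.2}
$$
where $C(s)=Y(s)g(s,s)\sigma(s)$.

The proof in [3] quotes the anticipating Itô formula of [6], Proposition 4.10, and matches the resulting ten terms against those of (1.2). The quoted formula is a Hilbert space version of the one in [9]; see [10] for Banach spaces. Its standard proof, presented in [8], Section 3.2, expands $F$ to second order. The first-order sums are integrated by parts, the second-order sums require a theorem on the quadratic variation of Skorohod integrals, and a remainder has to be controlled.

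We need only first-order sums. Let $Z_i^\theta=(1-\theta)Z(t_i)+\theta Z(t_{i+1})$ run along a chord of the path. Then
$$
F(Z(t_{i+1}))-F(Z(t_i))=\int_0^1F'(Z_i^\theta)\big(Z(t_{i+1})-Z(t_i)\big)\,\mathrm d\theta \tag{1.3}
$$
holds exactly. For $s\in(t_i,t_{i+1}]$, the Malliavin derivative $D_sZ_i^\theta$ contains the term $\theta C(s)$, whereas $D_sZ(s)$ contains $C(s)$. After integration by parts, this difference produces the last term of (1.2), with coefficient $\int_0^1(\theta-1)\,\mathrm d\theta=-\frac12$.

The ingredients have well-known precedents. Polygonal approximation goes back to [11] and is used for Volterra processes in [4]. Regularization followed by integration by parts is the method of [1], and Skorohod formulas for Gaussian processes are obtained by Malliavin calculus alone in [7]. The decomposition (3.6), and the return to the $X$-integral by Fubini's theorem and integration by parts, come from [3]. We shorten that step by leaving $D_sZ(s)$ unexpanded.

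Read literally, the statement in [3] is false, and we make it precise in three respects.

- "Twice Fréchet differentiable" means of class $C^2$, as it does in [3], Proposition 5.1.
- Skorohod integrability is understood locally (Definition 2.1), because no growth condition is imposed on $F$.
- The integrability needed for the uses of Fubini's theorem in [3], Section 5, is stated explicitly (Assumption 3.3(b)).

With this reading we prove the whole theorem, including the integrability of $F'(Z)Y$. The function $F$ is vector-valued, and neither it nor its derivatives need be bounded on bounded sets.

Section 2 collects the tools from Malliavin calculus, and Section 3 recalls the $X$-integral. The proof is in Section 4. Section 5 gives a counterexample for each of the three points above. The letter $c$ stands for constants whose value is unimportant.

## 2. Preliminaries

### 2.1. Hilbert-valued Malliavin calculus

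In this subsection, we fix notation and list the standard results that we use. The underlying $\sigma$-field is generated by $B$, and $\mathcal G$ denotes a separable Hilbert space. Let $(e_k)$ be an orthonormal basis of $\mathcal H_1$ and put $D_{s,k}V=(D_sV)e_k$. We write $\|\cdot\|_{k,q}$ for the norm of $\mathbb D^{k,q}$. A process belongs to $\mathbb L^{k,q}$ if it and its first $k$ Malliavin derivatives are $q$-integrable in $\omega$ and in all time variables. Skorohod integrands and derivatives $D_sV$ carry the Hilbert–Schmidt norm of $L_2(\mathcal H_1,\mathcal G)$.

For the following facts see [8], Sections 1.2, 1.3 and 1.5, and [10] for the vector-valued setting.

**(M1)** If $V\in\mathbb D^{1,2}(\mathcal G)$ and $f$ is a $C^1$ map between Hilbert spaces with bounded derivative, then $f(V)\in\mathbb D^{1,2}$ and $Df(V)=f'(V)DV$. A product of two elements of $\mathbb D^{1,2}$ lies in $\mathbb D^{1,1}$ and obeys the Leibniz rule. It lies in $\mathbb D^{1,2}$ if both factors are bounded.

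**(M2)** Let $\xi,\eta\in\mathbb D^{1,2}(\mathbb R)$ and $V\in\mathbb D^{1,2}(\mathcal G)$. Then $D\xi=0$ a.s. on $\{\xi=0\}$. The variables $\xi\vee\eta$ and $\|V\|$ are in $\mathbb D^{1,2}$, with derivatives bounded in norm by $\|D\xi\|\vee\|D\eta\|$ and $\|DV\|$. An $L^2$-limit of a sequence bounded in $\mathbb D^{1,2}$ is in $\mathbb D^{1,2}$.

**(M3)** If $q\ge2$ and $v\in\mathbb L^{1,q}$, then $v\in\operatorname{Dom}\delta$ and
$$
\mathbb E\|\delta(v)\|^q\le c\,\mathbb E\Big(\int_0^T\|v(u)\|^2\,\mathrm du+\int_0^T\!\!\int_0^T\|D_sv(u)\|^2\,\mathrm ds\,\mathrm du\Big)^{q/2}.
$$

**(M4)** If $v\in\mathbb L^{2,2}$, then $\delta(v)\in\mathbb D^{1,2}$ and $D_s\delta(v)=v(s)+\delta(D_sv)$.

We use (M2), and (M3) with $q>2$, only for localization.

### 2.2. The Skorohod integral

In this subsection, we describe $\delta$ by duality and derive the integration by parts formula.

**Definition 2.1.** For $v\in L^2(\Omega\times[0,T];L_2(\mathcal H_1,\mathcal G))$ and $\xi\in L^1(\Omega;\mathcal G)$, we write $\delta(v)=\xi$ if
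$$
\mathbb E[\Psi\xi]=\mathbb E\int_0^Tv(s)D_s\Psi\,\mathrm ds\qquad\text{for all bounded }\Psi\in\mathbb D^{1,2}(\mathbb R). \tag{2.1}
$$
A process $v$ is *locally Skorohod integrable* if there are processes $v_n$ for which $\delta(v_n)$ exists, and bounded $\chi_n\in\mathbb D^{1,2}(\mathbb R)$, such that the events $\{\chi_n\ne0\}$ cover $\Omega$ a.s. and $v=v_n$ on $\{\chi_n\neq0\}$. We then set $\delta(v)=\delta(v_n)$ on that event.

Relation (2.1) determines $\xi$, and for $\xi\in L^2$ it is the usual definition of $\operatorname{Dom}\delta$. The pairs $(v,\xi)$ satisfying it form a closed subspace of $L^2\times L^1$. Hence $\delta$ commutes with limits and Bochner integrals in that space. We refer to this as *closedness*.

The local integral is well defined. Indeed, let $(\chi,w)$ and $(\chi',w')$ be two localizing pairs for $v$. Then $w-w'$ vanishes where $\chi\chi'\ne0$, and $D(\Psi\chi\chi')$ vanishes elsewhere by (M2). So (2.1) gives $\chi\chi'\delta(w-w')=0$. Taking $\chi'=1$ shows that the local integral is the ordinary one whenever $v\in\operatorname{Dom}\delta$. Localization of $\delta$ by differentiable functionals is an idea from the work of Dorogovtsev; see [5] for the locality problem in general.

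Let $C_b^2$ be the class of $C^2$ maps $F:\mathcal H_3\to\mathcal H_4$ with $F'$ and $F''$ bounded. For $P,Q\in L_2(\mathcal H_1,\mathcal H_3)$, put
$$
\operatorname{tr}F''(x)(P,Q)=\sum_kF''(x)(Pe_k,Qe_k).
$$
The norms of the summands add up to at most $\|F''(x)\|\,\|P\|\,\|Q\|$.

If $F\in C_b^2$ and $V,\eta\in\mathbb D^{1,2}(\mathcal H_3)$, then (M1), applied to each coordinate, shows that $F'(V)\eta\in\mathbb D^{1,1}(\mathcal H_4)$ and
$$
D_{s,k}\big(F'(V)\eta\big)=F''(V)(D_{s,k}V,\eta)+F'(V)D_{s,k}\eta. \tag{2.2}
$$

**Lemma 2.2.** *Let $F\in C_b^2$, $V\in\mathbb D^{1,2}(\mathcal H_3)$, and let $v\in\operatorname{Dom}\delta$ take values in $L_2(\mathcal H_1,\mathcal H_3)$. Then, in the sense of (2.1),*
$$
\delta\big(F'(V)v\big)=F'(V)\delta(v)-\int_0^T\operatorname{tr}F''(V)\big(D_sV,v(s)\big)\,\mathrm ds.
$$

*Proof.* The right-hand side is integrable. Let $y\in\mathcal H_4$ and let $\Psi$ be as in (2.1). By (M1), $\Psi F'(V)^*y\in\mathbb D^{1,2}(\mathcal H_3)$. Pairing this variable with $\delta(v)$ gives
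$$
\mathbb E\big[\Psi\langle y,F'(V)\delta(v)\rangle\big]=\mathbb E\int_0^T\big\langle y,\;F'(V)v(s)D_s\Psi+\Psi\operatorname{tr}F''(V)(D_sV,v(s))\big\rangle\,\mathrm ds,
$$
which is the claim. ∎

## 3. Stochastic integration

In this section, we recall the integral of [3] for the kernels covered by the Itô formula. The first assumption combines Assumption 3.1 of [3] with the conditions on $g$ in Proposition 4.2 of that paper.

**Assumption 3.1.** For every $t\in[0,T]$, the process $1_{[0,t]}g(t,\cdot)\sigma$ is Hilbert–Schmidt valued and belongs to $\operatorname{Dom}\delta$. Moreover, for $0\le u\le t\le T$,
$$
g(t,u)=g(u,u)+\int_u^t\phi(s,u)\,\mathrm ds,
$$
where $\|g(u,u)\|$ and $\|\phi(s,u)\|$ are square integrable over $[0,T]$ and $\{0\le u\le s\le T\}$, respectively.

For such $g$, the kernel associated with an integrand $Y$ is
$$
\mathcal K_g(Y)(t,u)=Y(u)g(u,u)+\int_u^tY(s)\phi(s,u)\,\mathrm ds. \tag{3.1}
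$$
Random operators are differentiated on fixed vectors, that is, $(D_{u,k}S)x=D_{u,k}(Sx)$. We write $\operatorname{tr}(D_uS)Q=\sum_k(D_{u,k}S)Qe_k$.

**Definition 3.2.** We write $Y\in\mathcal I^X(0,t)$ if:

1. the integral in (3.1) exists a.s. for almost every $u$;
2. $1_{[0,t]}\mathcal K_g(Y)(t,\cdot)\sigma$ is locally Skorohod integrable;
3. $\mathcal K_g(Y)(t,u)$ is Malliavin differentiable (locally in $\mathbb D^{1,1}$) for almost every $u$, and the trace in (3.2) is a.s. Bochner integrable.

In that case,
$$
\int_0^tY\,\mathrm dX=\delta\big(1_{[0,t]}\mathcal K_g(Y)(t,\cdot)\sigma\big)+\int_0^t\operatorname{tr}\big(D_u\mathcal K_g(Y)(t,u)\big)\sigma(u)\,\mathrm du. \tag{3.2}
$$

Formula (3.2) involves the diagonal values $D_uY(u)$, which depend on a choice of version. We make the same choices as [3]. The version of $DY$ is given with $Y$, that of $DZ$ is specified in (4.1) below, and the others follow by the product and chain rules and differentiation under the integral sign.

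Besides $C(s)=Y(s)g(s,s)\sigma(s)$, we use the notation
$$
\begin{aligned}
a(s,u)&=1_{\{u<s\}}Y(s)\phi(s,u)\sigma(u),\\
a_D(s,u)&=1_{\{u<s\}}\operatorname{tr}(D_uY(s))\phi(s,u)\sigma(u),\\
b_D(s)&=\operatorname{tr}(D_sY(s))g(s,s)\sigma(s),
\end{aligned}
$$
and
$$
A(s)=\delta(a(s,\cdot))+b_D(s)+\int_0^sa_D(s,u)\,\mathrm du. \tag{3.3}
$$
In [3], $a_D$ is misprinted with $D_sY(s)$; the derivative that arises from (3.2) is $D_uY(s)$.

**Assumption 3.3.** (a) We have $Y\in\mathcal I^X(0,t)$ for all $t$. The terms in (3.3) exist for almost every $s$, with $a(s,\cdot)\in\operatorname{Dom}\delta$. The process $Y$ is Malliavin differentiable, in the sense that
$$
\mathbb E\int_0^T\|Y(s)\|^2\,\mathrm ds+\mathbb E\int_0^T\!\!\int_0^T\|D_uY(s)\|^2\,\mathrm du\,\mathrm ds<\infty. \tag{3.4}
$$
Operator norms on $\mathcal H_2$ suffice here, so $Y=\mathrm{id}$ is allowed.

(b) Almost surely, the partial sums of the series defining $a_D$ are dominated by an integrable function of $(s,u)$. Moreover,
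$$
\int_0^T\Big(\|a(s,\cdot)\|_{L^2(\Omega\times[0,T])}+\mathbb E\|\delta(a(s,\cdot))\|\Big)\,\mathrm ds<\infty. \tag{3.5}
$$

Part (a) belongs to the setting of [3], where both $Y$ and $\sigma$ are even twice Malliavin differentiable. Part (b) justifies the interchanges of integrals and traces made there. In particular, (3.5) is weaker than the square integrability usually required in the stochastic Fubini theorem.

By (3.4), we may differentiate (3.1) under the integral sign. The two integrands in (3.2) are therefore
$$
C(u)+\int_u^ta(s,u)\,\mathrm ds\qquad\text{and}\qquad b_D(u)+\int_u^ta_D(s,u)\,\mathrm ds.
$$
In particular, $b_D$ is a.s. integrable. If $C\in\mathbb L^{1,2}$, closedness and Fubini's theorem give
$$
Z(t)=\int_0^tA(s)\,\mathrm ds+\delta(1_{[0,t]}C). \tag{3.6}
$$

## 4. An Itô formula

In this section, we first treat an arbitrary process $Z$ of the form (3.6), with $A\in\mathbb L^{1,2}$ and $C\in\mathbb L^{2,2}$, and then deduce (1.2). By (M4),
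$$
D_sZ(r)=1_{\{s\le r\}}C(s)+R(s,r),\qquad R(s,r)=\int_0^rD_sA(u)\,\mathrm du+\delta(1_{[0,r]}D_sC). \tag{4.1}
$$
By (M3) with $q=2$, the map $r\mapsto Z(r)$ is continuous in $L^2(\Omega)$. So is $r\mapsto R(s,r)$ for almost every $s$, and
$$
\int_0^T\sup_r\mathbb E\|R(s,r)\|^2\,\mathrm ds\le c\big(\|A\|^2_{\mathbb L^{1,2}}+\|C\|^2_{\mathbb L^{2,2}}\big). \tag{4.2}
$$
Hence $\sup_r\|Z(r)\|_{1,2}<\infty$, and $D_sZ(s)=C(s)+R(s,s)$ is a well-defined square integrable process. It is the limit of $D_sZ(r)$ as $r\downarrow s$, and it is the diagonal value used in the proof of Theorem 5.2 of [3].

**Proposition 4.1.** *Let $Z$ be as above and $F\in C_b^2$. For every $t\in[0,T]$, the integral $\delta(1_{[0,t]}F'(Z)C)$ exists in the sense of (2.1), and*
$$
\begin{aligned}
F(Z(t))=F(0)&+\delta\big(1_{[0,t]}F'(Z)C\big)+\int_0^tF'(Z(s))A(s)\,\mathrm ds\\
&+\int_0^t\operatorname{tr}F''(Z(s))\big(D_sZ(s)-\tfrac12C(s),\,C(s)\big)\,\mathrm ds.
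\end{aligned}\tag{4.3}
$$

*Proof.* Let $t_i=it/n$. For $\theta\in[0,1]$ and $s\in(t_i,t_{i+1}]$, put
$$
\begin{aligned}
V_n(\theta,s)&=Z_i^\theta=(1-\theta)Z(t_i)+\theta Z(t_{i+1}),\\
P_n(\theta,s)&=D_sZ_i^\theta=\theta C(s)+(1-\theta)R(s,t_i)+\theta R(s,t_{i+1}).
\end{aligned}
$$
Insert (3.6) for the increment on the right of (1.3), apply Lemma 2.2 with $V=Z_i^\theta$ and $v=1_{(t_i,t_{i+1}]}C$, and sum over $i$. By closedness, the $\theta$-integral passes inside $\delta$, and we obtain
$$
\begin{aligned}
F(Z(t))-F(0)={}&\delta\Big(1_{[0,t]}\int_0^1F'(V_n)C\,\mathrm d\theta\Big)\\
&+\int_0^1\!\!\int_0^t\big(F'(V_n)A+\operatorname{tr}F''(V_n)(P_n,C)\big)\,\mathrm ds\,\mathrm d\theta.
\end{aligned}\tag{4.4}
$$
Let $n\to\infty$. By mean square continuity, (4.2) and dominated convergence,
$$
V_n\to Z(s),\qquad P_n\to P:=\theta C(s)+R(s,s)\qquad\text{in }L^2(\Omega\times[0,1]\times[0,t]).
$$
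Thus $F'(V_n)\to F'(Z)$ and $F''(V_n)\to F''(Z)$ boundedly and in measure. It follows that $F'(V_n)C\to F'(Z)C$ and $F'(V_n)A\to F'(Z)A$ in $L^2$. Moreover,
$$
\big\|\operatorname{tr}F''(V_n)(P_n,C)-\operatorname{tr}F''(Z)(P,C)\big\|\le\big(c\|P_n-P\|+\|F''(V_n)-F''(Z)\|\,\|P\|\big)\|C\|,
$$
which tends to $0$ in $L^1$. Closedness now lets us pass to the limit in (4.4). Since $\int_0^1P\,\mathrm d\theta=D_sZ(s)-\frac12C(s)$, the result is (4.3). ∎

We can now prove Theorem 5.2 of [3]. That theorem assumes $A\in\mathbb L^{1,4}$, but $\mathbb L^{1,2}$ is enough.

**Theorem 4.2.** *Let $X$ and $Z$ be given by (1.1), under Assumptions 3.1 and 3.3. Suppose that $A\in\mathbb L^{1,2}$ and that $C\in\mathbb L^{2,p}$ for some $p>4$. Let $F:\mathcal H_3\to\mathcal H_4$ be of class $C^2$. Then, for every $t\in[0,T]$, we have $F'(Z)Y\in\mathcal I^X(0,t)$, and (1.2) holds almost surely.*

*If $F\in C_b^2$, it suffices that $C\in\mathbb L^{2,2}$, and no localization is needed.*

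*Proof.* *Step 1: $F\in C_b^2$.* Put $G=F'(Z)$. Since $G$ is bounded, $GY$ satisfies condition 1 of Definition 3.2. By (2.2) and the bound on $\|Z(s)\|_{1,2}$, we have $\|G(s)Y(s)x\|_{1,1}\le c\|Y(s)x\|_{1,2}$. Hence, by (3.4) and the Cauchy–Schwarz inequality, the integral in $\mathcal K_g(GY)(t,u)x$ converges in $\mathbb D^{1,1}$ for almost every $u$, and we may differentiate under it. With
$$
\tau(s,u)=\operatorname{tr}F''(Z(s))\big(D_uZ(s),a(s,u)\big),
$$
the two integrands in (3.2) for $GY$ are
$$
G(u)C(u)+\int_u^tG(s)a(s,u)\,\mathrm ds \tag{4.5}
$$
and
$$
G(u)b_D(u)+\operatorname{tr}F''(Z(u))\big(D_uZ(u),C(u)\big)+\int_u^t\big(G(s)a_D(s,u)+\tau(s,u)\big)\,\mathrm ds. \tag{4.6}
$$
Here the series for $\tau$ is dominated by $c\|D_uZ(s)\|\,\|a(s,u)\|$, whose integral over $(\omega,s,u)$ is at most
$$
c\,\sup_s\|Z(s)\|_{1,2}\int_0^T\|a(s,\cdot)\|_{L^2(\Omega\times[0,T])}\,\mathrm ds<\infty.
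$$
Together with Assumption 3.3(b), this justifies taking the trace inside the integral. It also shows that (4.6) is a.s. integrable, so condition 3 holds.

For almost every $s$, Lemma 2.2 gives
$$
\delta\big(G(s)a(s,\cdot)\big)=G(s)\delta(a(s,\cdot))-\int_0^s\tau(s,u)\,\mathrm du. \tag{4.7}
$$
By (3.5), the preceding bound and closedness, we may integrate (4.7) over $s\in[0,t]$. So the second summand of (4.5) is Skorohod integrable. The first is too, by Proposition 4.1, and condition 2 follows.

Now add the Skorohod integral of (4.5) to the Lebesgue integral of (4.6). The two integrals of $\tau$ cancel, and (3.3) leaves
$$
\int_0^tGY\,\mathrm dX=\delta(1_{[0,t]}GC)+\int_0^tG(s)A(s)\,\mathrm ds+\int_0^t\operatorname{tr}F''(Z(s))\big(D_sZ(s),C(s)\big)\,\mathrm ds.
$$
Subtracting this from (4.3) proves (1.2).

*Step 2: localization.* For $v\in\mathbb L^{1,p}$, (M3) and Hölder's inequality give
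$$
\mathbb E\|\delta(1_{(r,r']}v)\|^p\le c\,(r'-r)^{p/2-1}\|v\|^p_{\mathbb L^{1,p}}.
$$
Since $p/2-1>1$, Kolmogorov's criterion provides a continuous version of $r\mapsto\delta(1_{[0,r]}v)$ whose supremum norm is in $L^p(\Omega)$. Apply this to $v=C$, and to $v=DC$ with $\mathcal G=L^2([0,T];L_2(\mathcal H_1,\mathcal H_3))$. By (3.6) and (4.1), we may take $Z$ continuous, and both $\sup_r\|Z(r)\|$ and $M=\sup_{r\in\mathbb Q\cap[0,T]}\|DZ(r)\|$ are square integrable.

Fix $z\in C([0,T];\mathcal H_3)$. As in [8], Proposition 2.1.10, the variable $\|Z-z\|_\infty$ is the $L^2$-limit of maxima over finitely many rational times. By (M2), their derivatives are bounded by $M$, so $\|Z-z\|_\infty\in\mathbb D^{1,2}$.

The range $K$ of $z$ is compact. Hence $F$, $F'$ and $F''$ are bounded on the $4\varepsilon$-neighbourhood of $K$ for some $\varepsilon=\varepsilon(z)>0$. Choose a finite $\varepsilon$-net $(x_j)$ in $K$ and a smooth function $\psi$ equal to $1$ on $[0,4]$ and to $0$ on $[9,\infty)$. Set
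$$
F_z(x)=\Big(1-\prod_j\big(1-\psi(\|x-x_j\|^2/\varepsilon^2)\big)\Big)F(x),\qquad\chi_z=(\varepsilon-\|Z-z\|_\infty)^+.
$$
Then $F_z\in C_b^2$, $F_z=F$ on the open $\varepsilon$-neighbourhood of $K$, and $\chi_z$ is a bounded element of $\mathbb D^{1,2}$. On $\{\chi_z\ne0\}$, the functions $F_z$ and $F$ agree, together with their first two derivatives, along the whole path of $Z$.

Since $C([0,T];\mathcal H_3)$ is separable, countably many of the open balls with centre $z$ and radius $\varepsilon(z)$ cover it. The corresponding events $\{\chi_z\ne0\}$ cover $\Omega$. Step 1, applied to these $F_z$, shows that $F'(Z)Y\in\mathcal I^X(0,t)$ and that (1.2) holds on each of these events. ∎

**Remark 4.3.** Suppose that $F\in C_b^2$, $A\in\mathbb L^{1,4}$ and $C\in\mathbb L^{2,4}$. Suppose also that (3.5) holds with the norms of $L^4(\Omega;L^2[0,T])$ for $a(s,\cdot)$ and of $L^2(\Omega)$ for $\delta(a(s,\cdot))$. Then (M3) with $q=4$ and Hölder's inequality, applied in (4.3) and (4.7), show that the Skorohod integral of (4.5) is square integrable. In this case (4.5) belongs to $\operatorname{Dom}\delta$ in the ordinary sense.

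## 5. Examples concerning the hypotheses

In this section, we show that none of the three points listed in the introduction can be left out. All Hilbert spaces are equal to $\mathbb R$, and $Y=1$.

**Example 5.1 (Continuity of $F''$).** Let $g=\sigma=1$, so that $Z=B$. Let $F'(x)=x^2\sin(x^{-2})$, with $F'(0)=0$. Then $F''$ exists everywhere but is not integrable near $0$. At any time $t>0$, Brownian local time is a.s. continuous in space and positive at $0$. The occupation formula gives $\int_0^t|F''(B(s))|\,\mathrm ds=\infty$ a.s. So condition 3 of Definition 3.2 fails for $F'(Z)$.

**Example 5.2 (Localization).** Again let $Z=B$, and take $F(x)=\exp(x^4)$. Then $F'(B(s))$ is not integrable for any $s>0$, so $1_{[0,t]}F'(B)\notin\operatorname{Dom}\delta$ for $t>0$.

**Example 5.3 (The Fubini condition).** Let $T=2$. Choose smooth functions $\Phi_n$ with disjoint compact supports in $(1,2)$ and $\|\Phi_n\|_{L^2}=n$. Choose disjoint intervals $I_n\subset[0,1]$ so short that $\sum_n|I_n|\,\|\Phi_n'\|^2_{L^2}<\infty$, and orthonormal functions $h_n,k_n\in L^2(I_n)$. Writing $B(h)=\int h\,\mathrm dB$, put $\rho_n=B(h_n)k_n-B(k_n)h_n$ and
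$$
\sigma=1_{(1,2]}+\sum_n\frac{\rho_n}{n},\qquad g(t,u)=1_{(1,2]}(u)+\sum_n\Phi_n(t)1_{I_n}(u).
$$
Then $\sigma\in\mathbb L^{2,2}$ and $\delta(\rho_n)=0$. At any given time at most one $\Phi_n$ is nonzero. Hence Assumption 3.1 holds, and
$$
Z(t)=B(t\vee1)-B(1),\qquad C=1_{(1,2]},\qquad A=0.
$$
All hypotheses printed in [3], Theorem 5.2, are therefore satisfied.

Take $F(x)=x^2/2$. For $u\in I_n$, we have $\mathcal K_g(F'(Z))(2,u)=\int_1^2Z(s)\Phi_n'(s)\,\mathrm ds=-B(\Phi_n)$. Consequently,
$$
\int_0^1\big|\mathcal K_g(F'(Z))(2,u)\sigma(u)\big|^2\,\mathrm du=\sum_n\frac{B(\Phi_n)^2}{n^2}\big(B(h_n)^2+B(k_n)^2\big).
$$
The summands are positive, independent and identically distributed, so the series diverges a.s. Thus $F'(Z)\notin\mathcal I^X(0,2)$, even in the local sense, and Assumption 3.3(b) cannot simply be dropped.
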